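\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\qn}[1]{\langle #1\rangle}

\begin{document}

\title{\bf The distance-regular graphs\\ that afford a spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a distance-regular graph whose diameter $D$ is at least $3$.
Nomura and Terwilliger proved that if $\Gamma$ is formally self-dual of
$q$-Racah type, and every subconstituent algebra of $\Gamma$ contains a certain
central element $Z$, then $\Gamma$ affords a spin model. We assume that $Z$
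exists at just one vertex. We show that $Z$ then exists at every vertex and is
zero, and that $\Gamma$ is a cycle or a $2$-homogeneous bipartite graph with
$D\le 5$. We then remove the hypotheses and classify the distance-regular graphs
with $D\ge3$ that afford a spin model. Apart from the graphs above, they are the
Hamming graphs, the folded $(2D+1)$-cube, the halved $(2D+1)$-cube, and the
folded halved $4D$-cube.
\end{abstract}

\section{Introduction}

Jones \cite{Jones} obtained link invariants from certain symmetric matrices,
which he called spin models. Jaeger \cite{Jaeger} connected these matrices with
strongly regular graphs and found an example on the Higman--Sims graph. Nomura
\cite{Nalg} attached to each spin model $W$ an algebra $N(W)$. A
distance-regular graph $\Gamma$ with Bose--Mesner algebra $M$ is said to afford
$W$ when $W\in M\subseteq N(W)$. This paper is about which graphs do so.

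We first review earlier work. Suppose that $\Gamma$ affords a spin model.
Nomura \cite{Nbip,Nalm} treated the bipartite and almost bipartite cases by
classifying the $2$-homogeneous graphs of these kinds. Curtin and Nomura
\cite{CN1} proved that $\Gamma$ is formally self-dual and, apart from
degenerate cases, expressed its intersection numbers through $D$ and two further
parameters. Under similar provisos, the modules for the subconstituent algebras
were described by Curtin \cite{Cthin} and by Caughman and Wolff \cite{CW}, and
$\Gamma$ was shown to be $1$-homogeneous and locally strongly regular
\cite{CN2}.

In the opposite direction, Nomura and Terwilliger \cite{NT21,NT} gave
conditions under which a formally self-dual graph of $q$-Racah type affords a
spin model. The closest result to ours is \cite[Theorem~14.3]{NT}. Its
hypothesis is that a certain central element $Z$ exists in the subconstituent
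algebra $T(x)$ for \emph{every} vertex $x$. Problem~17.1 of \cite{NT} asks
whether this hypothesis leads to a bound on $D$. The case left open is the one
in which $\Gamma$ has triangles. It is studied in \cite[Section~15]{NT} and
again in \cite[Section~30]{Norton}. The results of \cite{KAGL} on
$1$-homogeneous graphs with triangles do not settle it.

We now summarize our results. Let $D\ge3$, let $\Gamma$ be formally self-dual
of $q$-Racah type, and suppose that $Z$ exists at \emph{one} vertex. We prove
that $\Gamma$ has no triangles. It follows that $Z$ exists and vanishes at
every vertex, that $\Gamma$ affords a spin model, and that $\Gamma$ is a cycle
or has one of three explicit kinds of intersection array, of diameter $3,4,5$.
This is Theorem~\ref{thm:A}. It has a weaker hypothesis and a stronger
conclusion than \cite[Theorem~14.3]{NT}, and it settles
\cite[Problems~17.1, 17.2]{NT}. In Theorem~\ref{thm:B} we go on to list all
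distance-regular graphs with $D\ge3$ that afford a spin model. Two of the
families are given by their intersection arrays, and we do not decide for which
parameters those graphs exist. For one family this is the Hadamard conjecture.

There are two main steps. The first is a cubic inequality for local
eigenvalues, which carries information from one vertex to all vertices. The
second concerns the graph induced on the common neighbours of two vertices at
distance $2$. We show that this $\mu$-graph has at most four possible
nonprincipal eigenvalues, two of which are too large to occur. A trace
computation then leaves a one-parameter family, which fails an integrality
test.

Here is the plan. Section~2 fixes notation. In Sections~3, 4 we state the
one-vertex assumption and compute intersection numbers. In Sections~5--8 we
rule out triangles. Sections~9, 10 contain the two main theorems. Section~11
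poses some problems, and Section~12 is an appendix that verifies the identities
we use.

\section{Preliminaries}

Throughout, $\Gamma$ is a distance-regular graph with vertex set $X$, distance
$\partial$, and diameter $D\ge3$. We use the standard notation $\Gamma_i(x)$,
$\Gamma(x)$, $p^h_{i,j}$, $c_i,a_i,b_i,k_i,k$ of \cite{BCN,NT}. The
Bose--Mesner algebra $M$ has distance matrices $A_i$ and primitive idempotents
$E_i$, and $A=A_1=\sum_i\theta_iE_i$. Let $V=\mathbb C^X$, with standard basis
$\{\hat y\}_{y\in X}$ and bilinear dot product. The letter $J$ denotes an
all-ones matrix, and $\equiv$ denotes equality of matrices up to adding a
multiple of $J$. A \emph{nonprincipal} eigenvalue of a regular graph is one
that has an eigenvector with coordinate sum zero.

The ordering $\{E_i\}_{i=0}^D$ is \emph{formally self-dual} when the two
eigenmatrices agree. In this case the ordering is $Q$-polynomial, the Krein
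parameters equal the intersection numbers, $\dim E_iV=k_i$,
$|X|E_1=\sum_i\theta_iA_i$, and
\begin{equation}\label{eq:rec}
c_i\theta_{i-1}+a_i\theta_i+b_i\theta_{i+1}=\theta_1\theta_i\qquad(0\le i\le D).
\end{equation}
Each vertex $x$ then has dual idempotents $E_i^*$, dual distance matrices
$A_i^*$, and a dual adjacency matrix $A^*=A_1^*=\sum_i\theta_iE_i^*$. They
satisfy
\[
\sum_iA_i^*=|X|E_0^*,\qquad A^{*2}=kI+a_1A^*+c_2A_2^*,
\]
and $E_hA_i^*E_j=E_h^*A_iE_j^*=0$ whenever $p^h_{i,j}=0$. The algebra $T(x)$
is generated by $A,A^*$. See \cite[Sections~4--6]{NT} for these facts.

Let $W$ be a symmetric $X\times X$ matrix without zero entries. For $y,z\in X$
define $Y_{y,z}\in V$ by $Y_{y,z}(u)=W_{u,z}/W_{u,y}$. The matrix $W$ has
\emph{type II} when
\begin{equation}\label{eq:II}
Y_{x,y}\cdot Y_{z,x}=|X|\,\delta_{y,z}\qquad(x,y,z\in X).
\end{equation}
It is a \emph{spin model} when in addition
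\[
\sum_{u\in X}\frac{W_{u,y}W_{u,z}}{W_{u,x}}
=|X|^{1/2}\frac{W_{y,z}}{W_{x,y}W_{x,z}}\qquad(x,y,z\in X).
\]
The algebra $N(W)$ consists of the matrices that have every $Y_{y,z}$ as an
eigenvector.

\begin{definition}\label{def:L}
Let $\mathcal L$ consist of the cycles of length at least $6$ and the
distance-regular graphs with one of the following intersection arrays
($k,\gamma$ are integers):
\begin{enumerate}
\item[(i)] $\{k,k-1,1;\,1,k-1,k\}$ with $k\ge4$;
\item[(ii)] $\{4\gamma,4\gamma-1,2\gamma,1;\,1,2\gamma,4\gamma-1,4\gamma\}$
with $\gamma\ge2$;
\item[(iii)] $\{k,k-1,k-c,c,1;\,1,c,k-c,k-1,k\}$ with
$k=\gamma(\gamma^2+3\gamma+1)$, $c=\gamma(\gamma+1)$, $\gamma\ge2$.
\end{enumerate}
\end{definition}

Here (i) is $K_{k+1,k+1}$ minus a perfect matching, (ii) gives Hadamard graphs,
and (iii) with $\gamma=2$ is realized by the double cover of the Higman--Sims
graph.

\section{The matrix $Z$ at one vertex}

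The following assumption holds until the end of Section~8. It combines
\cite[Assumptions~7.1, 7.2]{NT}.

\begin{assumption}\label{as}
The ordering $\{E_i\}_{i=0}^D$ is formally self-dual and of $q$-Racah type:
\[
\theta_i=\alpha\vartheta_i+\varepsilon,\qquad
\vartheta_i=aq^{2i-D}+a^{-1}q^{D-2i},
\]
where $a,\alpha,q$ are nonzero and $q^4\ne1$. Put $\kappa=q+q^{-1}$. For one
fixed vertex $x$,
\begin{equation}\label{eq:Z}
\sum_{i=0}^D(\kappa+\vartheta_i)E_i^*(A-\varepsilon I)E_i^*
=\sum_{i=0}^D(\kappa+\vartheta_i)E_i(A^*-\varepsilon I)E_i .
\end{equation}
We write $\alpha\kappa Z$ for this matrix.
\end{assumption}

The assumption is preserved by the substitutions
\begin{equation}\label{eq:sub}
(q,a,\alpha)\mapsto(q^{-1},a^{-1},\alpha),\qquad
(q,a,\alpha)\mapsto(-q,(-1)^{D-1}a,-\alpha).
\end{equation}
Fix a logarithm of $q$, so that $q^u$ is defined for $u\in\mathbb C$. Choose
any $t\in\mathbb C$ with $a=q^{D-1-2t}$. Put
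\[
[u]=q^u-q^{-u},\qquad \{u\}=q^u+q^{-u},\qquad \qn{u}=[u]/[1],\qquad e_i=\{t-i\}.
\]
All our computations rest on the rules
\begin{equation}\label{eq:rules}
\begin{gathered}
{}[u][v]=\{u+v\}-\{u-v\},\qquad \{u\}\{v\}=\{u+v\}+\{u-v\},\\
[u]\{v\}=[u+v]+[u-v].
\end{gathered}
\end{equation}
For example $\vartheta_i=\{2t+1-2i\}$, and
\[
\kappa+\vartheta_i=e_{i-1}e_i,\qquad e_{i-1}+e_{i+1}=\kappa e_i,\qquad
\theta_i-\theta_j=\alpha[j-i][2t+1-i-j].
\]
The $\theta_i$ are distinct, so
\begin{equation}\label{eq:nz}
[j]\ne0\quad(1\le j\le D),\qquad [2t-j]\ne0\quad(0\le j\le 2D-2).
\end{equation}
In particular $e_i$ and $[t-i]$ are nonzero for $0\le i\le D-1$. Define
\[
w_i=(-1)^iq^{i(i-1-2t)},\qquad W=\sum_{i=0}^Dw_iA_i .
\]

\begin{lemma}\label{lem:NT} {\rm(See \cite{NT}.)} The following hold.
\begin{enumerate}
\item[\rm(i)] $Z$ is central in $T(x)$. With
${\sf A}=(A-\varepsilon I)/\alpha$ and ${\sf B}=(A^*-\varepsilon I)/\alpha$,
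\[
{\sf A}^2{\sf B}-\{2\}{\sf ABA}+{\sf BA}^2+[2]^2{\sf B}=[2]^2Z-[1][2]Z{\sf A}.
\]
\item[\rm(ii)] $W$ has type II.
\item[\rm(iii)] $Y_{x,y}$ and $Y_{y,x}$ lie in $E_iV$ for $y\in\Gamma_i(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sections~7--13 of \cite{NT} use only Assumption~\ref{as}. Part (i) is
Propositions~7.7, 8.1 there. The scalar $\tau_i$ of \cite{NT} is $w_i^{-1}$.
By Propositions~13.3, 13.5 there, ${\sf W}=\sum\tau_iE_i$ is a nonzero multiple
of $W$ and has type II. Let ${\sf W}^*=\sum\tau_iE_i^*$. By Lemma~12.3 there,
both ${\sf W}^*{\sf W}$ and $({\sf W}^*)^{-1}{\sf W}^{-1}$ map $E_i^*V$ into
$E_iV$. They send $\hat y$ to nonzero multiples of $Y_{x,y}$ and $Y_{y,x}$,
respectively.
\end{proof}

\section{The intersection numbers}

For a graph that affords a spin model, the formulas in this section are known
\cite{CN1,CN2,CW,NT}. We derive them again because we have only one vertex at
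our disposal.

\begin{lemma}\label{lem:par}
For $1\le i\le D-1$,
\[
c_i=\frac{\alpha[i][t-D+i][2t-D-i+1]}{[2t-2i+1]\,e_{i-1}},\qquad
b_i=\frac{\alpha[D-i][2t-i+1][3t-D-i+1]}{[2t-2i+1]\,e_i}.
\]
Moreover
\begin{gather*}
k=\frac{\alpha[D][3t-D+1]}{e_0},\qquad c_D=\frac{\alpha[D][t]}{e_{D-1}},\qquad
a_D=\frac{\alpha[D][4t-2D+2]}{e_0e_{D-1}},\\
\alpha=\frac{e_0[2t-1]}{[1][2t-D][t-D+1]},\qquad
\varepsilon=-\frac{\alpha\{2t-D+1\}e_D}{e_0},
\end{gather*}
and
\begin{equation}\label{eq:ai}
a_i\,e_{i-1}e_i=-\varepsilon[i][2t-i+1]\qquad(0\le i\le D).
\end{equation}
In particular, $a_1=0$ if and only if $\varepsilon=0$.
\end{lemma}

\begin{proof}
Let $1\le i\le D$ and $y\in\Gamma_i(x)$. The $x$-coordinate of
$AY_{x,y}=\theta_iY_{x,y}$ gives
\begin{equation}\label{eq:w}
c_iw_{i-1}+a_iw_i+b_iw_{i+1}=\theta_iw_1w_i .
\end{equation}
Using $Y_{y,x}$ we get the same equation with each $w_j$ inverted. Since
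$a_i=k-b_i-c_i$, the two equations read
\begin{equation}\label{eq:pm}
c_ie_{i-1}q^{\pm(t-i+1)}+b_ie_iq^{\mp(t-i)}=k+\theta_iq^{\mp2t}.
\end{equation}
Eliminate $b_i$ or $c_i$, and use $\theta_i=k-\alpha[i][2t-i+1]$:
\begin{align*}
c_ie_{i-1}[2t-2i+1]&=[i]\bigl(\alpha[2t-i+1][t+i]-ke_0\bigr),\\
b_ie_i[2t-2i+1]&=[2t-i+1]\bigl(ke_0-\alpha[i][3t-i+1]\bigr).
\end{align*}
Now $b_D=0$ gives $k$. Substituting this and using \eqref{eq:rules}, we get
$c_i,b_i$ for $i\le D-1$. Equation \eqref{eq:pm} at $i=D$ gives $c_D$. The
values of $a_D,\alpha,\varepsilon$ come from $a_D=k-c_D$, $c_1=1$, and
$\varepsilon=k-\alpha\vartheta_0$.

Finally, $\alpha\kappa Z$ acts on $A_i\hat x$ as the scalar
$(\kappa+\vartheta_i)(a_i-\varepsilon)$. Since $Z$ commutes with $A_i$, this
scalar equals its value at $i=0$. This is \eqref{eq:ai}.
\end{proof}

\begin{lemma}\label{lem:tri}
For $y,z\in X$ put $n_j=|\Gamma_j(x)\cap\Gamma(y)\cap\Gamma(z)|$.
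\begin{enumerate}
\item[\rm(i)] If $2\le i\le D$, $y\in\Gamma_{i-1}(x)$, $z\in\Gamma_i(x)$ and
$\partial(y,z)=2$, then
\[
n_{i-1}=\frac{c_2e_i}{\kappa e_{i-1}},\qquad n_i=\frac{c_2e_{i-2}}{\kappa e_{i-1}}.
\]
\item[\rm(ii)] If $y\in\Gamma(x)$ and $z\in\Gamma_2(x)$ are adjacent, then
$n_1=d$, where
\[
d=-\frac{\varepsilon[1]^2}{e_1^2}=\frac{a_1}{\qn{t}e_1}.
\]
\item[\rm(iii)] If $1\le i\le D$, $y,z\in\Gamma_i(x)$ and $\partial(y,z)=2$, then
\[
\qn{2t-2i+3}\,n_{i-1}=n_i+\qn{2t-2i-1}\,n_{i+1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in\Gamma_{i-1}(x)$ and $z\in\Gamma_i(x)$, the $(y,z)$-entry of $ZA=AZ$
gives
\[
e_{i-2}(n_{i-1}-\varepsilon A_{y,z})=e_i(n_i-\varepsilon A_{y,z}).
\]
In (i), combine this with $n_{i-1}+n_i=c_2$. In (ii), combine it with
$n_1+n_2=a_1=-\varepsilon[1][t]/e_1$. In (iii), the $(y,z)$-entry of the
relation in Lemma~\ref{lem:NT}(i) gives
\[
(2\vartheta_i-\{2\}\vartheta_{i-1})n_{i-1}+[1][2]n_i
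+(2\vartheta_i-\{2\}\vartheta_{i+1})n_{i+1}=0 .
\]
The outer coefficients are $-[2][2t-2i+3]$ and $[2][2t-2i-1]$.
\end{proof}

\section{The local graph at $x$}

\emph{In Sections 5--8 we suppose that $a_1\ne0$, and work towards a
contradiction.} Thus $\varepsilon\ne0$, and so $e_D$, $\{2t-D+1\}$ and $d$ are
nonzero.

For $y\in X$ let $\Delta_y$ be the adjacency matrix of the graph induced on
$\Gamma(y)$, and write $\Delta=\Delta_x$. Define linear polynomials
\[
\ell_\pm(\lambda)=q^{\pm(t-1)}e_1(\lambda+1)-q^{\mp t}e_0 .
\]
Since $w_1=-q^{-2t}$ and $w_2/w_1=-q^{2-2t}$, we have
\begin{equation}\label{eq:ell}
\bigl(Y_{v,x}(u)\bigr)_{u,v\in\Gamma(x)}\equiv\ell_+(\Delta),\qquad
\bigl(Y_{x,v}(u)\bigr)_{u,v\in\Gamma(x)}\equiv\ell_-(\Delta).
\end{equation}
The next lemma is a one-vertex form of \cite[Theorem~4.2]{CN2}.

\begin{lemma}\label{lem:rs}
The matrix $\Delta$ has exactly two nonprincipal eigenvalues $r,s$, given by
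\[
r+1=\frac{e_0[3t-D]}{e_1[t-D+1]},\qquad s+1=-\frac{e_0[D-1]}{e_1[2t-D]} .
\]
The scalars $\ell_\pm(r)$ and $\ell_\pm(s)$ are nonzero.
\end{lemma}

\begin{proof}
By \eqref{eq:II}, Lemma~\ref{lem:NT} and $\dim E_1V=k$, the families
$\{Y_{x,v}\}_{v\in\Gamma(x)}$ and $\{Y_{v,x}\}_{v\in\Gamma(x)}$ are dual bases
of $E_1V$. Hence $|X|E_1=\sum_{v\in\Gamma(x)}Y_{x,v}Y_{v,x}^{\top}$.
Restricting to $\Gamma(x)\times\Gamma(x)$ gives
\[
\ell_-(\Delta)\ell_+(\Delta)\equiv(k-\theta_1)I+(\theta_1-\theta_2)(\Delta+I).
\]
By Lemma~\ref{app1},
\begin{equation}\label{eq:quad}
\ell_+(\lambda)\ell_-(\lambda)-(k-\theta_1)-(\theta_1-\theta_2)(\lambda+1)
=e_1^2(\lambda-r)(\lambda-s).
\end{equation}
So each nonprincipal eigenvalue is $r$ or $s$. The local graph is neither
complete nor edgeless, so it has at least two such eigenvalues. Finally,
\[
\ell_\pm(r)=\frac{q^{\pm(2t-D)}e_0[2t-1]}{[t-D+1]},\qquad
\ell_\pm(s)=-\frac{q^{\pm(D-t-1)}e_0[2t-1]}{[2t-D]}.\qedhere
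\]
\end{proof}

Define linear polynomials
\[
m_\pm(\lambda)=\frac{\ell_\pm(r+s-\lambda)}{\ell_\pm(r)\ell_\pm(s)} .
\]
Then $m_\pm\ell_\pm$ takes the value $1$ at $r$ and $s$, so
$m_\pm(\Delta)\ell_\pm(\Delta)\equiv I$.

\begin{lemma}\label{lem:exp}
There are scalars $\delta_\pm$ such that for all $u\in\Gamma(x)$,
\begin{align*}
Y_{x,u}&=|X|E_1\Bigl(\delta_+\hat x+\sum_{v\in\Gamma(x)}m_+(\Delta)_{u,v}\hat v\Bigr),\\
Y_{u,x}&=|X|E_1\Bigl(\delta_-\hat x+\sum_{v\in\Gamma(x)}m_-(\Delta)_{u,v}\hat v\Bigr).
\end{align*}
\end{lemma}

\begin{proof}
Both sides of the first equation lie in $E_1V$, so it suffices to compare dot
products with $Y_{u',x}$ for $u'\in\Gamma(x)$. The left side gives
$|X|\delta_{u,u'}$. By \eqref{eq:ell}, the right side gives
$|X|(\delta_{u,u'}+\delta_+w_1^{-1}+c)$ with $c$ independent of $u,u'$. Take
$\delta_+=-cw_1$. The second equation is proved in the same way.
\end{proof}

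\section{The parameters $q$ and $t$}

In this section we use positivity and integrality to locate $q$ and $t$. Put
\[
\xi=e_0/e_1,\qquad \eta=e_2/e_1,\qquad K=\alpha[1]^2/e_1^2 ,
\]
so that $\xi+\eta=\kappa$.

\begin{lemma}\label{lem:real}
The numbers $\kappa^2,\xi/\kappa,\eta/\kappa$ are positive rationals. After
applying \eqref{eq:sub}, we can choose $\log q$ and $t$ so that $t$ is real and
one of the following holds:
\begin{enumerate}
\item[\rm(R)] $\log q>0$;
\item[\rm(U)] $\log q=\varphi\sqrt{-1}$ with $0<\varphi<\pi/2$, and
$|t-i|\varphi<\pi/2$ for $0\le i\le D$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $2\le i\le D$ we have $c_2p^i_{2,i-1}=c_i(a_i+a_{i-1}-a_1)$, and by
\eqref{eq:ai}
\[
a_i+a_{i-1}-a_1=-\frac{\varepsilon\kappa e_0[i-1][2t-i+1]}{e_1e_{i-2}e_i}\ne0 .
\]
So the pairs $y,z$ in Lemma~\ref{lem:tri}(i) exist, and the numbers displayed
there are positive integers. Taking $i=2,3$ gives the first assertion. By
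\eqref{eq:sub} we may assume $\kappa>0$, and further that $q>1$ or
$q=\exp(\varphi\sqrt{-1})$ with $0<\varphi<\pi/2$. Then $e_i/e_{i-1}>0$ for
$1\le i\le D$. From $e_0=\xi e_1$ we get
\begin{equation}\label{eq:q2t}
q^{2t}(1-\xi q^{-1})=\xi q-1 .
\end{equation}
Here $\xi\ne q$, since $q^2\neq1$.

Suppose $q>1$. Then $w=-q^{-2t}$ is real. With $p=q^2$,
Lemma~\ref{lem:par} gives
\[
k=-\frac{(1-p^D)(1-w^2p)(1+w^3p^{D-1})}{w(1-p)(1-w^2p^D)(1+wp^{D-1})}.
\]
The numbers $1-wp^i=q^{i-t}e_i$ $(0\le i\le D)$ all have the same sign. If
$w>0$, then $1-w^2p$ and $1-w^2p^D$ have this sign too, and $k<0$. So $w<0$ and
we can take $t$ real.

Suppose $|q|=1$. Then $|q^{2t}|=1$ by \eqref{eq:q2t}, and $q^{2t}\ne-1$ because
$e_0\ne0$. Choose $t$ real with $|t|\varphi<\pi/2$. Then
$e_i=2\cos((t-i)\varphi)$ is positive for $i=0$, hence for $0\le i\le D$. As
$\varphi<\pi/2$, this gives (U).
\end{proof}

We keep this normalization. In both cases $e_0,\dots,e_D$ are positive, and
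\begin{equation}\label{eq:sign}
\qn{u}\text{ has the sign of }u\text{ for real $u$ with }|u|\le2\max(|t|,|t-D|).
\end{equation}
This covers $u=i$ and $u=t-i$ for $0\le i\le D$, and $u=2t-j$ for
$0\le j\le2D$. Now $a_1,c_D,d$ are positive, and
\[
a_1=d\qn{t}e_1,\qquad c_D=Ke_1^2\qn{D}\qn{t}/e_{D-1},\qquad
d=K\{2t-D+1\}e_D/e_0 .
\]
Therefore
\begin{equation}\label{eq:pos}
t>0,\qquad K=\frac{e_0\qn{2t-1}}{e_1^2\qn{2t-D}\qn{t-D+1}}>0,\qquad\{2t-D+1\}>0 .
\end{equation}

\begin{lemma}\label{lem:int}
Suppose that $t>1$, that $4t\in\mathbb Z$, and that $\xi$ is an algebraic
integer. Then $\eta$ is an algebraic integer, {\rm(R)} holds, and $t\le3/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:q2t} we have $q^{2t}-\xi q^{2t-1}-\xi q+1=0$. This is a monic
equation for $q^{1/2}$ with algebraic integer coefficients and constant term
$1$. So $q^{\pm1}$ and $\eta=\kappa-\xi$ are algebraic integers. Since
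$\xi^2,\eta^2$ are rational, they are positive integers. Thus $\xi,\eta\ge1$
and $\kappa\ge2$, which excludes (U). Finally $\{t-2\}\ge\{t-1\}$ gives
$t\le3/2$.
\end{proof}

\begin{proposition}\label{prop:t}
We have $t>D-1$.
\end{proposition}

\begin{proof}
First suppose $p^D_{2,D}\ne0$. Lemma~\ref{lem:tri}(iii) with $i=D$ gives
$n_D=\qn{2t-2D+3}n_{D-1}$, where $n_{D-1}+n_D=c_2>0$. So $\qn{2t-2D+3}\ge0$. By
\eqref{eq:nz} and \eqref{eq:sign} we get $2t>2D-3\ge D$. Now $K>0$ gives
$t>D-1$.

Next suppose $p^D_{2,D}=0$. The intersection numbers in Lemma~\ref{lem:par} are
those of \cite[Section~18]{NT}. From them $p^D_{2,D}$ is computed in
\cite[Section~15]{NT}. In our notation the result is
\[
p^D_{2,D}=\frac{[D][D-1][2t][2t-3][2t-D+1]\{2t-D+1\}[4t-2D+1]}
{[1][2][2t-D][2t-D-1][2t-2D+2][2t-2D+3]} .
\]
Hence $[4t-2D+1]=0$. In case (U), \eqref{eq:pos} gives
\[
-\pi/2<(t-D)\varphi<(2t-D+\tfrac12)\varphi<(2t-D+1)\varphi<\pi/2 .
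\]
So in both cases $t=(2D-1)/4$. Then $r+1=-\xi$, so $\xi$ is an algebraic
integer. By Lemma~\ref{lem:int}, case (R) holds with $D=3$ and $t=5/4$. Now
\[
\eta=\{\tfrac34\}/\{\tfrac14\}=\{\tfrac12\}-1>1,\qquad
\xi=\{\tfrac54\}/\{\tfrac14\}=\eta^2+\eta-1 .
\]
Both $\eta^2$ and $\xi\eta=\eta(\eta^2-1)+\eta^2$ are rational. So the
algebraic integer $\eta$ is rational, and is an integer at least $2$. But
Lemma~\ref{lem:par} gives
\[
p^1_{3,3}=a_3\,\frac{b_1b_2}{c_2c_3}
=\frac{[3]}{[\frac12]}\cdot\frac{[1]\,\xi}{[3]\,\eta}
=\frac{(\eta+1)(\eta^2+\eta-1)}{\eta},
\]
which is not an integer. So this case does not occur.
\end{proof}

\begin{corollary}\label{cor:s}
We have $r>0$ and $s\le-2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:rs},
\[
r=\frac{\{2t-D+1\}\qn{2t-1}}{e_1\qn{t-D+1}}>0,\qquad
s+1=-\frac{\xi\qn{D-1}}{\qn{2t-D}}<0 .
\]
As $s$ is an algebraic integer, it suffices to show that $s$ is rational. We
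have $\xi\eta-1=[1]^2/e_1^2\neq0$ and
\[
\qn{2t-2}=\frac{\xi-\eta}{\xi\eta-1}\in\kappa\mathbb Q,\qquad
\qn{2t-3}=\frac{1-\eta^2}{\xi\eta-1}\in\mathbb Q .
\]
By the recurrence $\qn{u-1}+\qn{u+1}=\kappa\qn{u}$, both $\qn{2t-j}$ and
$\qn{j}$ lie in $\kappa^{j+1}\mathbb Q$ for all integers $j$. Since
$\xi\in\kappa\mathbb Q$, the number $s$ is rational.
\end{proof}

\section{From one vertex to every vertex}

We now show that all local graphs have the same spectrum. The inequality we use
is a variant, taken on the eigenspaces of $A$, of the one behind the Terwilliger
polynomial \cite[Section~4]{GK}. Define polynomials
\begin{gather*}
N_1(\lambda)=k-\theta_1+(\theta_1-\theta_2)(\lambda+1),\qquad
N_2(\lambda)=\frac{k-\theta_2}{c_2}\bigl(b_1+(\theta_2+1)(\lambda+1)\bigr),\\
g(\lambda)=k-c_2+(a_1-c_2)\lambda-\lambda^2,\qquad
F(\lambda)=g(\lambda)N_2(\lambda)-(\theta_1-\lambda)^2N_1(\lambda).
\end{gather*}

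\begin{lemma}\label{lem:CS}
Let $y\in X$ and let $\lambda$ be a nonprincipal eigenvalue of $\Delta_y$. Then
$N_1(\lambda)F(\lambda)\ge0$. Moreover $N_1(r),N_1(s)$ are positive and
$F(r)=F(s)=0$.
\end{lemma}

\begin{proof}
Let $\mathbf v\in V$ be a real unit vector supported on $\Gamma(y)$, with
coordinate sum zero, that is a $\lambda$-eigenvector of $\Delta_y$. Starred
matrices refer to $y$. We have $\mathbf v\cdot A\mathbf v=\lambda$ and
$\mathbf v\cdot A_2\mathbf v=-1-\lambda$. The coefficients of $A_0,A_1,A_2$ in
$|X|E_i/k_i$ are $1$, $\theta_i/k$ and $(\theta_i^2-a_1\theta_i-k)/(kb_1)$. It
follows that
\[
|X|\,\|E_i\mathbf v\|^2=N_i(\lambda)\qquad(i=1,2).
\]
Also $E_0\mathbf v=0$, and
\begin{equation}\label{eq:Av}
A^*\mathbf v=\theta_1\mathbf v,\qquad
A^*A\mathbf v=\theta_2A\mathbf v+(\theta_1-\theta_2)\lambda\mathbf v .
\end{equation}
Apply $E_1$ to $A^*(A-\theta_2I)\mathbf v$ and to $A^*\mathbf v$. Since
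$E_1A^*E_j=0$ for $j\ge3$, we get
\[
E_1A^*E_1\mathbf v=\lambda E_1\mathbf v,\qquad
E_1A^*E_2\mathbf v=(\theta_1-\lambda)E_1\mathbf v .
\]
The $y$-coordinate of $E_1\mathbf v$ is zero. Therefore $E_0A^*E_1\mathbf v=0$
and $\sum_jA_j^*E_1\mathbf v=0$. As $E_1A_j^*E_1=0$ for $j\ge3$, we obtain
$E_1A_2^*E_1\mathbf v=-(1+\lambda)E_1\mathbf v$. Using
$A^{*2}=kI+a_1A^*+c_2A_2^*$,
\begin{align*}
\|E_2A^*E_1\mathbf v\|^2&=\|A^*E_1\mathbf v\|^2-\lambda^2\|E_1\mathbf v\|^2
=g(\lambda)\|E_1\mathbf v\|^2,\\
E_2A^*E_1\mathbf v\cdot E_2\mathbf v&=(\theta_1-\lambda)\|E_1\mathbf v\|^2 .
\end{align*}
So the Gram determinant of $E_2A^*E_1\mathbf v$ and $E_2\mathbf v$ is
$|X|^{-2}N_1(\lambda)F(\lambda)$. This proves the inequality.

Now take $y=x$ and $\lambda\in\{r,s\}$. By \eqref{eq:quad},
$N_1(\lambda)=\ell_+(\lambda)\ell_-(\lambda)\ne0$, so $N_1(\lambda)>0$. The
left side of \eqref{eq:Z} shows that $Z\mathbf v\in\mathbb C\mathbf v$. Hence
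$ZE_2\mathbf v\in\mathbb CE_2\mathbf v$. Since $e_1e_2\ne0$, the right side of
\eqref{eq:Z} gives $E_2A^*E_2\mathbf v\in\mathbb CE_2\mathbf v$. By
\eqref{eq:Av}, the vector
\[
E_2A^*(A-\theta_3I)\mathbf v=(\theta_1-\theta_3)E_2A^*E_1\mathbf v
+(\theta_2-\theta_3)E_2A^*E_2\mathbf v
\]
also lies in $\mathbb CE_2\mathbf v$. So
$E_2A^*E_1\mathbf v\in\mathbb CE_2\mathbf v$, and the Gram determinant is zero.
\end{proof}

\begin{lemma}\label{lem:all}
For every $y\in X$, each nonprincipal eigenvalue of $\Delta_y$ is $r$ or $s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{app2} and $t>2$, we have $F(-1)<0$, and $F$ is a cubic whose
leading coefficient $\qn{2t}\qn{2t-2}F(-1)/b_1^2$ is negative. Let $r'$ be its
third root. Then
\[
(r+1)(s+1)(r'+1)=-\frac{b_1^2}{\qn{2t}\qn{2t-2}} .
\]
Lemmas~\ref{lem:par}, \ref{lem:rs} give $b_1=-(r+1)(s+1)\qn{t}e_1$. Hence
\[
\frac{r'+1}{r+1}=-(s+1)\,\frac{\qn{t}e_1}{\qn{t-1}e_0}>1,
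\]
by Corollary~\ref{cor:s} and $\qn{t}e_1=\qn{t-1}e_0+2$. So $s<r<r'$. On the
open interval $(s,r)$ we therefore have $F<0$ and $N_1>0$. By
Lemma~\ref{lem:CS}, every nonprincipal eigenvalue $\lambda$ of $\Delta_y$
satisfies $(\lambda-r)(\lambda-s)\ge0$.

The sum of $(\lambda-r)(\lambda-s)$ over these $k-1$ eigenvalues does not
depend on $y$, because $\operatorname{tr}\Delta_y=0$ and
$\operatorname{tr}\Delta_y^2=ka_1$. It is zero for $y=x$. So every term is
zero.
\end{proof}

\begin{proposition}\label{prop:edge}
For all adjacent $y,u\in X$ we have $Y_{y,u}\in E_1V$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:all}, $(\Delta_y-rI)(\Delta_y-sI)=k^{-1}(a_1-r)(a_1-s)J$ for
all $y$. So all triangles $yuv$ have the same number of common neighbours. In a
$Q$-polynomial distance-regular graph, this number determines
$|\Gamma_i(y)\cap\Gamma_{i+1}(u)\cap\Gamma_{i+1}(v)|$ for each $i$; see
\cite[Theorem~3.2]{GK}, which follows Terwilliger \cite{Tkite}. By subtraction,
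it determines all the numbers $|\Gamma_h(y)\cap\Gamma_i(u)\cap\Gamma_j(v)|$.

Now consider the vector
\[
Y_{y,u}-|X|E_1\Bigl(\delta_+\hat y+\sum_{v\in\Gamma(y)}m_+(\Delta_y)_{u,v}\hat v\Bigr).
\]
Only $v=u$ and the common neighbours $v$ of $y,u$ contribute to the sum. So the
squared Hermitian norm of this vector depends only on the intersection numbers
and on the above numbers for triangles. It is thus independent of the edge
$yu$. It is zero for $y=x$, by Lemma~\ref{lem:exp}.
\end{proof}

\section{The eigenvalues of a $\mu$-graph}

Fix $z\in\Gamma_2(x)$ and put $C=\Gamma(x)\cap\Gamma(z)$. Let $B$ be the
adjacency matrix of the graph induced on $C$. This graph has $c_2$ vertices,
and is regular of valency $d$ by Lemma~\ref{lem:tri}(ii). Define $X\times X$
matrices $R_\pm$ by
\[
(R_\pm)_{u,v}=\frac1{|X|}\sum_{y\in X}
\Bigl(\frac{W_{y,u}W_{y,v}}{W_{y,x}W_{y,z}}\Bigr)^{\pm1}.
\]
In the language of link diagrams, these are the two crossings of doubled
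strands. Write $|_C$ for restriction to $C\times C$.

\begin{lemma}\label{lem:inv}
The matrices $R_+|_C$ and $R_-|_C$ are inverse to each other.
\end{lemma}

\begin{proof}
Let $G$ be diagonal with $G_{y,y}=W_{y,x}W_{y,z}$. Since $W$ has type II,
$R_+=|X|^{-1}WG^{-1}W$ and $R_-=|X|W^{-1}GW^{-1}$. So $R_+R_-=I$. It remains
to show that $(R_+)_{u,v}=0$ for $u\in C$ and $v\notin C$. We have
\[
|X|(R_+)_{u,v}=Y_{x,u}\cdot Y_{z,v}=Y_{z,u}\cdot Y_{x,v}.
\]
By Proposition~\ref{prop:edge} and \eqref{eq:II},
$\{Y_{y,z}\}_{y\in\Gamma(z)}$ is a basis of $E_1V$. If $v\notin\Gamma(z)$ then
$Y_{z,v}$ is orthogonal to this basis, and so to $Y_{x,u}$. If
$v\notin\Gamma(x)$, interchange $x$ and $z$.
\end{proof}

\begin{lemma}\label{lem:poly}
Put $L=\ell_++\ell_-$. Then $R_\pm|_C\equiv m_\pm(B)L(B)-I$.
\end{lemma}

\begin{proof}
Let $u,v\in C$. Since $Y_{z,v}\in E_1V$, Lemma~\ref{lem:exp} gives
\[
(R_+)_{u,v}=\delta_+Y_{z,v}(x)+\sum_{y\in\Gamma(x)}m_+(\Delta)_{u,y}Y_{z,v}(y).
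\]
Put $\omega=w_1/w_2=-q^{2t-2}$. Then $Y_{z,v}(x)=\omega$. A vertex $y$ that
contributes to the sum is equal or adjacent to $u$. So $\partial(y,z)$ is $1$
for $y\in C$ and $2$ for $y\notin C$. Accordingly $Y_{z,v}(y)$ is $Y_{x,v}(y)$
or $\omega Y_{x,v}(y)$. By \eqref{eq:ell}, and since $\Delta$ and $B$ have
constant row sums,
\[
R_+|_C\equiv\omega\,\bigl(m_+(\Delta)\ell_-(\Delta)\bigr)\big|_C
+(1-\omega)\,m_+(B)\ell_-(B).
\]
Let $h(\lambda)=(\lambda-r)(\lambda-s)$, so that $h(\Delta)\equiv0$. Let
$\ell_\pm',m_\pm'$ denote the slopes of $\ell_\pm,m_\pm$. The polynomial
$m_+\ell_--m_+'\ell_-'h$ has degree at most one, so its value at $\Delta$
restricts to its value at $B$. Hence
\[
R_+|_C\equiv(m_+\ell_--\omega\,m_+'\ell_-'h)(B).
\]
Now $-\omega\ell_-'=\ell_+'$ and $m_+'\ell_+'h=m_+\ell_+-1$. This gives the
result for $R_+$. The proof for $R_-$ is the same, with every $w_i$ inverted
and the subscripts $\pm$ interchanged.
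\end{proof}

\begin{proposition}\label{prop:mu}
Each nonprincipal eigenvalue of $B$ is one of
\[
r,\qquad s,\qquad\lambda_1=\xi^2-1,\qquad\lambda_2=\lambda_1+K\qn{2t-2}.
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:inv}, \ref{lem:poly}, such an eigenvalue is a root of
\begin{align*}
(m_+L-1)(m_-L-1)-1&=L\bigl(m_-(m_+\ell_+-1)+m_+(m_-\ell_--1)\bigr)\\
&=L\,h\,(m_+'\ell_+'m_-+m_-'\ell_-'m_+).
\end{align*}
We have $L(\lambda)=e_1^2(\lambda+1)-e_0^2$, with root $\lambda_1$. Put
$\tilde\lambda=r+s-\lambda$. The last factor is a nonzero multiple of
\[
(\ell_+')^2\ell_-(\tilde\lambda)+(\ell_-')^2\ell_+(\tilde\lambda)
=e_1^2\bigl(e_1^2(\tilde\lambda+1)-e_0\{3t-2\}\bigr).
\]
By \eqref{eq:quad} we have $r+s+2=\xi\{2t-1\}+K\qn{2t-2}$. Also
$e_1\{2t-1\}-\{3t-2\}=e_0$. So the root of the last factor is $\lambda_2$.
\end{proof}

\begin{proposition}\label{prop:a1}
Under Assumption~\ref{as} we have $a_1=0$.
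\end{proposition}

\begin{proof}
Suppose not, so that the results of Sections~5--8 apply. By Lemma~\ref{app3},
\eqref{eq:pos} and $t>D-1\ge2$,
\[
r-d=K\{2t-D+1\}\qn{2t-D-1}>0,\qquad\lambda_2-d=Ke_0\qn{t-2}>0 .
\]
No eigenvalue of $B$ exceeds the valency $d$. So each nonprincipal eigenvalue
of $B$ is $s$ or $\lambda_1$. Computing the trace of $(B-sI)(B-\lambda_1I)$ in
two ways,
\[
c_2(d+s\lambda_1)=(d-s)(d-\lambda_1).
\]
By Lemma~\ref{app3} this reduces to $\{D-2\}[2t-D-1]=[2t-3]$, that is,
$[2t-2D+1]=0$. By \eqref{eq:sign}, $t=D-\frac12$. Then $s+1=-\xi$, so $\xi$ is
an algebraic integer. Lemma~\ref{lem:int} gives $t\le3/2$, contrary to $D\ge3$.
\end{proof}

\section{The graphs of $q$-Racah type}

We now prove our first main result. Suppose that $a_i=0$ for $i\le D-1$. Then
$\Gamma$ is \emph{$2$-homogeneous} when, for $1\le i\le D$, the number
$|\Gamma_{i-1}(x)\cap\Gamma(y)\cap\Gamma(z)|$ is the same for all $x\in X$ and
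all $y,z\in\Gamma_i(x)$ with $\partial(y,z)=2$. Nomura classified these graphs
in \cite[Theorem~1.2]{Nbip} and \cite{Nalm}. For $D\ge3$ they are the members
of $\mathcal L$, the $D$-cube, and the folded $(2D+1)$-cube.

\begin{theorem}\label{thm:A}
For a distance-regular graph $\Gamma$ with $D\ge3$, the following are
equivalent:
\begin{enumerate}
\item[\rm(i)] Assumption~\ref{as} holds for some ordering, some
$q,a,\alpha,\varepsilon$, and some vertex $x$;
\item[\rm(ii)] $\Gamma\in\mathcal L$.
\end{enumerate}
Suppose {\rm(i)} holds. Then \eqref{eq:Z} holds at every vertex, and $Z=0$.
With $\tau_i=(-1)^ia^{-i}q^{i(D-i)}$ and $f^2=|X|^{1/2}\sum_i\tau_i^{-1}k_i$,
the matrix $f\sum_i\tau_iE_i$ is a spin model afforded by $\Gamma$. Moreover
$D\le5$ unless $\Gamma$ is a cycle.
\end{theorem}

\begin{proof}
Assume (i). By Proposition~\ref{prop:a1}, $a_1=0$ and $\varepsilon=0$. By
\eqref{eq:ai}, $a_i(\kappa+\vartheta_i)=0$ for $0\le i\le D$, and $a_i=0$ for
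$i\le D-1$. If $a_i=0$ then $E_i^*AE_i^*=E_iA^*E_i=0$ at every base vertex. So
both sides of \eqref{eq:Z} vanish at every vertex. The assertion about the spin
model now follows from \cite[Theorem~14.3, Lemma~14.4]{NT}.

Lemma~\ref{lem:tri}(iii) now holds at every vertex. In it $n_i=0$ for
$i\le D-1$, and $n_{i+1}=0$ for $i=D$. The two remaining unknowns have sum
$c_2>0$ and satisfy a homogeneous linear equation, which is nontrivial by
\eqref{eq:nz}. So they are determined by $i$, and $\Gamma$ is $2$-homogeneous.

It remains to exclude the cubes and folded cubes, which have $c_2=2$ and
$k\ge3$. If $c_2=2$, then Lemma~\ref{lem:tri}(iii) with $i=1$ gives
$0=[2t+1]-[2t-3]=[2]\vartheta_1$. So $\theta_1=0$ and
$\theta_2=\{2\}\theta_1-\theta_0=-k$. Then \eqref{eq:rec} with $i=1$ gives
$b_1=1$, so $k=2$. This proves (ii).

Assume (ii). For cycles, (i) is \cite[Example~7.3]{NT}. Any other member of
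$\mathcal L$ is $2$-homogeneous bipartite and not a cube. By
\cite[Corollaries~36, 43]{C2hom}, restated in \cite[Section~4]{Tso6}, it has a
formally self-dual ordering in which $\theta_i$ is proportional to
$q^{2i-D}-q^{D-2i}$, with $q$ not a root of unity. Take $a^2=-1$ and
$\varepsilon=0$. Every $a_i$ is zero, so both sides of \eqref{eq:Z} vanish.
\end{proof}

\section{Removing the $q$-Racah assumption}

In this section we assume only that $\Gamma$ affords a spin model. Rescale it
to $W=\sum_iw_iA_i$ with $w_0=1$. By \cite{CN1} (see also
\cite[Section~11]{NT21}), the duality of $N(W)$ gives a formally self-dual
ordering such that
\begin{equation}\label{eq:Y}
Y_{y,z}\in E_{\partial(y,z)}V\qquad(y,z\in X).
\end{equation}
In particular \eqref{eq:w} holds. By \cite[Section~5]{NT}, there are scalars
$\beta,\gamma$ with $\theta_{i-1}-\beta\theta_i+\theta_{i+1}=\gamma$ for
$1\le i\le D-1$.

\begin{lemma}\label{lem:geo}
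Suppose that $\beta\ne-2$ and the ordering is not of $q$-Racah type. Then
$\beta=2$ and $w_i=w_1^i$ for all $i$. Moreover one of the following holds:
\begin{enumerate}
\item[\rm(i)] $\theta_i=k-ni$, $c_i=i$ and $b_i=(D-i)(n-1)$ for all $i$, where
$n=a_1+2$;
\item[\rm(ii)] $\theta_i$ is a polynomial in $i$ of degree $2$, and $w_1=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in X$. The matrices $A,A^*$ act on $M\hat x$ as a Leonard pair. Put
$G=\sum w_iE_i^*$. The $y$-column of $GW^{-1}$ is a multiple of $Y_{y,x}$, so
\eqref{eq:Y} gives $G^{-1}AG=W^{-1}A^*W$. On $M\hat x$ this matrix is
tridiagonal with respect to both eigenbases of the pair. By
\cite[Theorem~3.2]{NT07}, any such map is a linear combination of
$I,A,A^*,AA^*,A^*A$. Comparing off-diagonal entries, we find scalars
$\mu_0,\mu_1,\mu_2$ such that
\begin{equation}\label{eq:ratio}
(w_{i+1}/w_i)^{\pm1}=\mu_0+\mu_1\sigma_i\pm\mu_2(\theta_i-\theta_{i+1})
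\qquad(0\le i\le D-1),
\end{equation}
where $\sigma_i=\theta_i+\theta_{i+1}$.

If $\beta=2$ then $\theta_i$ is a polynomial in $i$ of degree $1$ or $2$. If
$\beta\ne\pm2$ then $\theta_i$ is a constant plus a geometric sequence. So
$(\theta_i-\theta_{i+1})^2=\Phi(\sigma_i)$ for a polynomial $\Phi$ that is,
respectively, constant, of degree one, or quadratic with a double root. The
numbers $\sigma_0,\sigma_1,\sigma_2$ are distinct, since
$\sigma_0-\sigma_2=(\beta+2)(\theta_1-\theta_2)$. Multiplying the two equations
\eqref{eq:ratio}, we get the polynomial identity
\[
(\mu_0+\mu_1\sigma)^2-1=\mu_2^2\,\Phi(\sigma).
\]
If $\mu_1\ne0$, the left side is a quadratic with distinct roots, which is
impossible. So $\mu_1=0$, and either $\mu_2=0$ or $\theta_i$ is linear in $i$.
In both cases $w_i=w_1^i$. If $\mu_2=0$ then $w_1=\pm1$, and $w_1\ne1$ because
$W$ is invertible.

The diagonal entries of the Askey--Wilson relation \cite[Theorem~1.5]{TV} on
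$M\hat x$ give
\begin{equation}\label{eq:AW}
a_i\bigl((2-\beta)\theta_i^2-2\gamma\theta_i-\varrho\bigr)
=\gamma\theta_i^2+\omega\theta_i+\omega'\qquad(0\le i\le D)
\end{equation}
for some $\omega,\omega'$, where
$\varrho=\theta_0^2-\beta\theta_0\theta_1+\theta_1^2-\gamma(\theta_0+\theta_1)$.
If $w_1=-1$, then \eqref{eq:w} gives $2a_i=k-\theta_i$. Then \eqref{eq:AW} is
an equation of degree at most $3$ with $D+1\ge4$ roots $\theta_i$. Its cubic
coefficient vanishes, so $\beta=2$.

Finally suppose $\theta_i=k-ni$. Then $\beta=2$, $\gamma=0$, $\varrho=n^2$, and
\eqref{eq:AW} gives $a_i=ia_1$. Equation \eqref{eq:rec} gives
$b_i-c_i=\theta_i$, so $2c_i=i(n-a_1)$. Now (i) follows from $c_1=1$ and
$b_D=0$.
\end{proof}

\begin{lemma}\label{lem:sign}
Suppose that $w_i=(-1)^i$ for all $i$. Then in each local graph, two adjacent
vertices have $a_1/2$ common neighbours, and two distinct nonadjacent vertices
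have $a_1-a_2/2$.
\end{lemma}

\begin{proof}
Let $y,z$ be adjacent. The vector $Y_{y,z}$ is $1$ at the vertices equidistant
from $y,z$ and $-1$ elsewhere. Its eigenvalue is $\theta_1=k-2a_1$, by
\eqref{eq:w}. So each vertex has $a_1$ neighbours of the opposite sign. Let
$z\ne u\in\Gamma(y)$ and $j=|\Gamma(y)\cap\Gamma(z)\cap\Gamma(u)|$. The number
of neighbours of $u$ of the opposite sign is $2+2(a_1-1-j)$ if $u,z$ are
adjacent, and $j+a_2-(a_1-j)$ if they are not.
\end{proof}

\begin{lemma}\label{lem:racah}
In case {\rm(ii)} of Lemma~\ref{lem:geo}, $\Gamma$ is the halved $(2D+1)$-cube
or the folded halved $4D$-cube.
\end{lemma}

\begin{proof}
Write $\theta_i=k-\alpha i(2t+1-i)$ with $\alpha,t$ real and $\alpha\ne0$. The
$\theta_i$ are distinct, so $2t\notin\{0,1,\dots,2D-2\}$. By \eqref{eq:w} and
\eqref{eq:rec},
\[
2(c_i+b_i)=k+\theta_i,\qquad c_i(t-i+1)-b_i(t-i)=-t\theta_i .
\]
Solve these as in Lemma~\ref{lem:par}. We obtain the formulas given there for
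$k,c_i,b_i,c_D,\alpha$, with each $[u]$ replaced by $u$ and each $e_i$ by $2$.
In particular
\[
\alpha=\frac{2(2t-1)}{(2t-D)(t-D+1)},\qquad a_1=\alpha t,\qquad
a_1-\frac{a_2}2=\frac\alpha2 .
\]
By Lemma~\ref{lem:sign}, $\alpha/2$ and $\alpha t/2$ are positive integers. So
$t$ is rational. The monic integer polynomial
$\lambda^2-\frac\alpha2(t-1)\lambda-\frac\alpha2(2t-1)$ has the rational roots
\[
r=\frac{2t-1}{t-D+1},\qquad s=-1-\frac{D-1}{2t-D},
\]
so these are integers. From $\theta_D<k$ we get $2t>D-1$. Then $\alpha>0$ gives
$t>D-1$ or $t<D/2$.

If $t>D-1$ then $0<(D-1)/(2t-D)<2$, so $t=D-\frac12$. If $(D-1)/2<t<D/2$ then
\[
1\le\frac{2(D-2)}{D-1}<-r<\frac{2(D-1)}{D-2}.
\]
So either $r=-2$ and $t=(2D-1)/4$, or $D=3$, $r=-3$ and $t=7/5$. The last
possibility gives $b_2<0$.

For $t=(2D-1)/4$ we get $c_i=\binom{2i}2$ and $b_i=\binom{2D+1-2i}2$. This is
the array of the halved $(2D+1)$-cube, which determines the graph
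\cite[Theorem~6.1.1]{BCN}. For $t=D-\frac12$ we get $c_i=\binom{2i}2$ and
$b_i=\binom{4D-2i}2$ for $i<D$, and $c_D=2\binom{2D}2$. This is the array of
the folded halved $4D$-cube, which determines the graph for $D\ge3$
\cite[Theorem~5.4]{GK}.
\end{proof}

\begin{theorem}\label{thm:B}
A distance-regular graph with diameter $D\ge3$ affords a spin model if and only
if it is one of the following:
\begin{enumerate}
\item[\rm(i)] a member of $\mathcal L$;
\item[\rm(ii)] a Hamming graph $H(D,n)$ with $n\ge2$;
\item[\rm(iii)] the folded $(2D+1)$-cube;
\item[\rm(iv)] the halved $(2D+1)$-cube;
\item[\rm(v)] the folded halved $4D$-cube.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ affords a spin model, and use the ordering in
\eqref{eq:Y}. If it is of $q$-Racah type, then Assumption~\ref{as} holds by
\cite[Section~16]{NT}, and Theorem~\ref{thm:A} gives (i).

Suppose $\beta=-2$. Terwilliger \cite{Tm1} proved that a $Q$-polynomial
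distance-regular graph with $D\ge3$ and $\beta=-2$ is a $D$-cube, the folded
$(2D+1)$-cube, or the Odd graph of valency $D+1$. The Odd graph is not formally
self-dual, because its nontrivial multiplicities are at least $2D$.

Otherwise Lemma~\ref{lem:geo} applies. Its case (ii) gives (iv) or (v), by
Lemma~\ref{lem:racah}. In its case (i), Egawa's theorem \cite{Egawa} says that
$\Gamma$ is $H(D,n)$, or else $n=4$ and $\Gamma$ is a Doob graph with a
Shrikhande factor. For $n=4$, equation \eqref{eq:w} at $i=1$ reads
$(w_1+1)^2=0$. By Lemma~\ref{lem:sign}, every triangle then lies in a
$4$-clique. This fails for the triangles in a Shrikhande factor.

We turn to the converse. For (i), use Theorem~\ref{thm:A}. The other
constructions are standard. For (ii), take the $D$th tensor power of the Potts
model \cite{Jones} on $n$ points. It is a spin model in $M$. The vector
$Y_{y,z}$ is a tensor product of $\partial(y,z)$ vectors with sum zero and
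$D-\partial(y,z)$ all-ones vectors, so it is an eigenvector of $A$.

For (iv), $X$ is the group of binary words of even weight and length $2D+1$.
For (v), it is the group of such words of length $4D$, modulo the all-ones
word. Put $\phi(u)=(-1)^{{\rm wt}(u)/2}$ and
$W_{u,v}=\phi(u+v)=(-1)^{\partial(u,v)}$. Then
$\phi(u+v)=\phi(u)\phi(v)(-1)^{u\cdot v}$, and the binary form $u\cdot v$ is
nondegenerate on $X$. So $W$ has type II. Each $Y_{y,z}$ is a character of $X$
up to sign, hence an eigenvector of $A$. The star-triangle relation holds with
the nonzero constant $\sum_u\phi(u)$ in place of $|X|^{1/2}$. So a multiple of
$W$ is a spin model afforded by $\Gamma$. Finally, the graph (iii) is the
distance-$D$ graph of (iv), and has the same Bose--Mesner algebra.
\end{proof}

\section{Directions for future research}

We close with two questions that our results leave open.

\begin{problem}
For $D=2$, graphs with triangles do occur; an example is the complement of the
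Higman--Sims graph \cite{Jaeger}. Determine what the method of Section~8 gives
when it is applied to a strongly regular graph and to its complement.
\end{problem}

\begin{problem}
Suppose that the intersection numbers of $\Gamma$ have the form in
Lemma~\ref{lem:par}, but do not assume \eqref{eq:Z} at any vertex. Decide
whether $\Gamma$ must belong to $\mathcal L$.
\end{problem}

\section{Appendix}

Here we verify the identities used in Sections~5, 7, 8. Put
$\zeta=\{3t-2D+1\}$. By \eqref{eq:rules},
\begin{align*}
[2t-D][t-D+1]&=\zeta-e_1,&[D-1][3t-D]&=\{3t-1\}-\zeta,\\
[2t-D-1][t-D+2]&=\zeta-e_3,&[D-2][3t-D-1]&=\{3t-3\}-\zeta .
\end{align*}
In particular $\alpha[1]=e_0[2t-1]/(\zeta-e_1)$.

\begin{lemma}\label{app1}
Equation \eqref{eq:quad} holds.
\end{lemma}

\begin{proof}
Put $\lambda+1=e_0\nu/e_1$. The left side of \eqref{eq:quad} is $e_0^2$ times
\[
\nu^2-\Bigl(\{2t-1\}+\frac{[2t-1][t-1]}{\zeta-e_1}\Bigr)\nu
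+1-\frac{[2t-1][t]}{\zeta-e_1}.
\]
The roots have sum $(\zeta\{2t-1\}-2e_0)/(\zeta-e_1)$ and product
$(\zeta-\{3t-1\})/(\zeta-e_1)$. These are the sum and product of
$[3t-D]/[t-D+1]$ and $-[D-1]/[2t-D]$.
\end{proof}

\begin{lemma}\label{app2}
We have
\[
F(-1)=-\frac{b_1^2b_2}{c_2}\cdot\frac{K\kappa e_1^2\qn{2t-4}}{\qn{2t}\qn{2t-1}},
\]
and the coefficient of $\lambda^3$ in $F$ is $\qn{2t}\qn{2t-2}F(-1)/b_1^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec}, $(\theta_1+1)(k-\theta_1)=b_1(\theta_1-\theta_2)$. Also
$g(-1)=b_1$. Hence
\begin{equation}\label{eq:F}
\frac{F(-1)}{b_1^2}=\frac{k-\theta_2}{c_2}-\frac{(\theta_1-\theta_2)^2}{k-\theta_1}
=[2t-1]e_1\Bigl(\frac{[2t-3]}{\zeta-e_3}-\frac{[2t-2][t-1]}{[t](\zeta-e_1)}\Bigr).
\end{equation}
The first claim follows from Lemma~\ref{lem:par} and the identity
\[
[2t-3][t](\zeta-e_1)-[2t-2][t-1](\zeta-e_3)=[1][t-2](\zeta-\{3t-3\}).
\]
Next we claim that
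\[
\theta_2+1=\qn{2t-2}\bigl(c_2\qn{2t-3}/\kappa-\qn{2t}\bigr).
\]
The left side is $[2t-2](b_1/[2t]-\alpha[1])$. By Lemma~\ref{lem:par}, the
claim reduces to
\[
[1](\{3t-1\}-\zeta)-[1]^2[2t-1]e_1=[2t-1](\zeta-e_3)-[t]e_1(\zeta-e_1).
\]
Both identities in $\zeta$ are checked with \eqref{eq:rules}, by comparing the
coefficients of $\zeta$ and the remaining terms.

The coefficient of $\lambda^3$ in $F$ is
$-(k-\theta_2)(\theta_2+1)/c_2-(\theta_1-\theta_2)$. By the claim, it equals
\[
\qn{2t}\qn{2t-2}\frac{k-\theta_2}{c_2}
-(\theta_1-\theta_2)\bigl(\qn{2t-1}\qn{2t-3}+1\bigr).
\]
Now use $\qn{2t-1}\qn{2t-3}+1=\qn{2t-2}^2$ and
$(\theta_1-\theta_2)/(k-\theta_1)=\qn{2t-2}/\qn{2t}$, and compare with
\eqref{eq:F}.
\end{proof}

\begin{lemma}\label{app3}
We have
\begin{align*}
r-d&=K\{2t-D+1\}\qn{2t-D-1},& d-s&=Ke_D\qn{t-D+2},\\
d-\lambda_1&=K\kappa,& d+s\lambda_1&=Ke_D\{D-2\}/e_1,\\
c_2&=\frac{K\kappa e_1\qn{t-D+2}\qn{2t-D-1}}{\qn{2t-3}},&
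\lambda_2-d&=Ke_0\qn{t-2}.
\end{align*}
\end{lemma}

\begin{proof}
We have $\lambda_1=[1][2t-1]/e_1^2$. After multiplication by $e_0[1]/K$, the
numbers $d,r,s,\lambda_1$ become
\[
[1]\{2t-D+1\}e_D,\quad e_1\{2t-D+1\}[2t-D],\quad-e_1e_D[t-D+1],\quad[1](\zeta-e_1).
\]
So the first four formulas follow, in order, from
\begin{align*}
e_1[2t-D]-[1]e_D&=e_0[2t-D-1],\\
[1]\{2t-D+1\}+e_1[t-D+1]&=e_0[t-D+2],\\
\{2t-D+1\}e_D-\zeta+e_1&=\kappa e_0,\\
e_1\{2t-D+1\}-[t-D+1][2t-1]&=e_0\{D-2\}.
\end{align*}
The formula for $c_2$ is from Lemma~\ref{lem:par}. Finally
$\lambda_2-d=K(\qn{2t-2}-\kappa)=Ke_0\qn{t-2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier.
\emph{Distance-Regular Graphs.} Springer, Berlin, 1989.

\bibitem{CW} J.~S.~Caughman IV, N.~Wolff. The Terwilliger algebra of a
distance-regular graph that supports a spin model.
\emph{J. Algebraic Combin.} 21 (2005) 289--310.

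\bibitem{C2hom} B.~Curtin. 2-Homogeneous bipartite distance-regular graphs.
\emph{Discrete Math.} 187 (1998) 39--70.

\bibitem{Cthin} B.~Curtin. Distance-regular graphs which support a spin model
are thin. \emph{Discrete Math.} 197/198 (1999) 205--216.

\bibitem{CN1} B.~Curtin, K.~Nomura. Some formulas for spin models on
distance-regular graphs. \emph{J. Combin. Theory Ser. B} 75 (1999) 206--236.

\bibitem{CN2} B.~Curtin, K.~Nomura. Homogeneity of a distance-regular graph
which supports a spin model. \emph{J. Algebraic Combin.} 19 (2004) 257--272.

\bibitem{Egawa} Y.~Egawa. Characterization of $H(n,q)$ by the parameters.
\emph{J. Combin. Theory Ser. A} 31 (1981) 108--125.

\bibitem{GK} A.~L.~Gavrilyuk, J.~H.~Koolen. The Terwilliger polynomial of a
$Q$-polynomial distance-regular graph and its application to the
pseudo-partition graphs. {\tt arXiv:1403.4027}.

\bibitem{Jaeger} F.~Jaeger. Strongly regular graphs and spin models for the
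Kauffman polynomial. \emph{Geom. Dedicata} 44 (1992) 23--52.

\bibitem{Jones} V.~F.~R.~Jones. On knot invariants related to some statistical
mechanical models. \emph{Pacific J. Math.} 137 (1989) 311--336.

\bibitem{KAGL} J.~H.~Koolen, M.~Abdullah, B.~Gebremichel, J.-H.~Lee. Towards a
classification of 1-homogeneous distance-regular graphs with positive
intersection number $a_1$. \emph{Algebr. Comb.} 8 (2025) 1529--1546.

\bibitem{Nbip} K.~Nomura. Spin models on bipartite distance-regular graphs.
\emph{J. Combin. Theory Ser. B} 64 (1995) 300--313.

\bibitem{Nalm} K.~Nomura. Spin models and almost bipartite 2-homogeneous
graphs. In \emph{Progress in Algebraic Combinatorics}, Adv. Stud. Pure Math.
24, 1996.

\bibitem{Nalg} K.~Nomura. An algebra associated with a spin model.
\emph{J. Algebraic Combin.} 6 (1997) 53--58.

\bibitem{NT07} K.~Nomura, P.~Terwilliger. Linear transformations that are
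tridiagonal with respect to both eigenbases of a Leonard pair.
{\tt arXiv:math/0605316}.

\bibitem{NT21} K.~Nomura, P.~Terwilliger. Leonard pairs, spin models, and
distance-regular graphs. \emph{J. Combin. Theory Ser. A} 177 (2021) 105312.

\bibitem{NT} K.~Nomura, P.~Terwilliger. Spin models and distance-regular graphs
of $q$-Racah type. {\tt arXiv:2308.11061}.

\bibitem{Norton} K.~Nomura, P.~Terwilliger. The Norton-balanced condition for
$Q$-polynomial distance-regular graphs. {\tt arXiv:2404.09346}.

\bibitem{Tm1} P.~Terwilliger. $P$ and $Q$ polynomial schemes with $q=-1$.
\emph{J. Combin. Theory Ser. B} 42 (1987) 64--67.

\bibitem{Tkite} P.~Terwilliger. Kite-free distance-regular graphs.
\emph{European J. Combin.} 16 (1995) 405--414.

\bibitem{Tso6} P.~Terwilliger. 2-Homogeneous bipartite distance-regular graphs
and the quantum group $U'_q(\mathfrak{so}_6)$. {\tt arXiv:2506.02190}.

\bibitem{TV} P.~Terwilliger, R.~Vidunas. Leonard pairs and the Askey--Wilson
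relations. \emph{J. Algebra Appl.} 3 (2004) 411--426.

\end{thebibliography}
\end{document}
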